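\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newtheorem{thm}{Theorem}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\U}{\mathbf U}
\newcommand{\T}{\mathbf T}
\newcommand{\bH}{\mathbf H}
\newcommand{\bs}{\mathbf s}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
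\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{BGG reciprocity and global Weyl modules in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Peter--Weyl theorem and a BGG reciprocity law for the double current algebra
$\lsl_2\otimes\C[x,y]$. The successive quotients of the weight filtration of its enveloping
algebra are the spaces of sections of the tensor square of a bundle of highest weight modules
on the Hilbert schemes of points in the plane. As a result, the annihilator of the global Weyl
modules of highest weight at most $n$ is generated by $e^{n+1}$. This is false in three
variables. We also prove, on every smooth affine surface, the conjectures of Feigin--Loktev and
of Bennett--Chari--Greenstein--Manning on embeddings of global Weyl modules, for all weights
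of $\lsl_3$ and for the weights of $\lsl_r$ supported on two adjacent nodes or on the two end
nodes. The main tool is the geometry of two-dimensional jets of a quadric.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\g$ be a complex simple Lie algebra and $A$ a commutative algebra. The global Weyl modules
$W(\lambda)$ of $\g\otimes A$ were introduced in \cite{CP,FL}. Bennett, Chari, Greenstein and
Manning \cite{BCGM} proposed that they should do for integrable $\g\otimes A$--modules what Verma
modules do for the category $\cO$. Three features of Verma modules are at stake: maps between them
are injective, their annihilators are explicit, and they are the building blocks of projective
modules, with multiplicities given by BGG reciprocity.

For $A=\C[x]$ the analogy has been very successful. Homomorphisms were studied in \cite{BCGM}.
Reciprocity was proved for $\lsl_2$ in \cite{BCM}, for $\lsl_r$ in \cite{BBCKL} and in general in
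\cite{CI}, and it was recast as a Peter--Weyl theorem in \cite{FKM}. This theory rests on the
freeness of $W(\lambda)$ over its endomorphism algebra $\A_\lambda$. In two variables $\A_\lambda$
is usually singular and freeness is lost, already for $\lsl_2$. We know of no reciprocity law for
these modules in several variables, and the results of \cite{FL,BCGM} on embeddings in several
variables reach, beyond the fundamental weights, only the multiples of $\omega_1$ in type $A$.

We show that reciprocity survives in two variables once $\Spec\A_\lambda$ is replaced by its
resolution, the Hilbert scheme $\Hilb_n$ of $n$ points in the plane. Haiman's work \cite{H1}
provides a vector bundle $\cW_n$ of highest weight modules on $\Hilb_n$ whose space of sections
is $W(n)$; the relevance of such a bundle to Weyl modules was pointed out by Feigin and Loktev in
the introduction to \cite{FL}. Write $\cW'_n$ for the corresponding bundle of right modules.

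\begin{thmintro}
Let $J_n$ be the two-sided ideal of $\U(\lsl_2\otimes\C[x,y])$ generated by $e^n$. Then
\[
J_n/J_{n+1}\cong H^0(\Hilb_n,\cW_n\otimes\cW_n'),\qquad J_{n+1}=\bigcap_{m\le n}\Ann W(m).
\]
\end{thmintro}

It follows that the projective module induced from the simple $\lsl_2$--module $V(m)$ is built
from the $\cW_n$, and that the multiplicity of $\cW_n$ is the multiplicity of $V(m)$ in $\cW_n$.
Both multiplicities are now vector bundles.

Our second subject is the conjecture of \cite[Section 2]{FL} that $W(\lambda)$ embeds in a tensor
product of fundamental modules, together with the conjecture of \cite[Section 2.5]{BCGM} that every
non-zero map from a global Weyl module to such a product is injective. We prove both on smooth
affine surfaces for all weights of $\lsl_3$, and for two families of weights in every rank. For
$\lsl_3$ we also give a finite resolution of every global Weyl module and a closed formula for its
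character.

The paper is arranged as follows. Section~\ref{s:prelim} collects notation and
Section~\ref{s:main} states the results and their limits. Section~\ref{s:jets} shows that the
two-dimensional jet schemes of a quadric of rank at least four are integral complete
intersections. The reduction of such a statement to a dimension estimate follows
Musta\c t\u a \cite{Mu} and Yuen \cite{Y}; we obtain the estimate from Brian\c con's theorem on
punctual Hilbert schemes. The borderline case of rank four is the determinant of a $2\times2$
matrix, and it yields the theorem above in Section~\ref{s:PW}. Section~\ref{s:emb} treats
embeddings. There we use a Borel--Weil description of dual Weyl modules, familiar in one variable
from \cite{BF,Ka}. For adjacent nodes in rank at least three we also use the invariant theory of
matrices \cite{P,Ra} and the recent theorem of Sempliner and Yang \cite{SY} on the commuting scheme.

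\section{Global Weyl modules and jet schemes}\label{s:prelim}

\subsection{}
Throughout, $\g=\lsl_r$, $G=SL_r$ and $V=\C^r$, with basis $v_1,\dots,v_r$. The Chevalley
generators are $e_i,h_i,f_i$, the fundamental weights are $\omega_i$, and
$V(\omega_i)=\Lambda^iV$ has highest weight vector $v_{\omega_i}=v_1\wedge\dots\wedge v_i$.
For $r=2$ we drop the index $i$ and identify weights with integers. Except in \S\ref{three},
$A$ is the coordinate ring of a smooth irreducible affine surface $X$. We write
$\U=\U(\g\otimes A)$ and $\A_n=(A^{\otimes n})^{S_n}$. The algebra $\A_n$ is generated by the
power sums $p_a=a(z_1)+\dots+a(z_n)$, $a\in A$.

\subsection{}\label{weyl}
Let $\lambda=\sum s_i\omega_i$ be dominant and put $\bs=(s_i)$. The global Weyl module
$W(\lambda)$ is the $\U$--module with generator $w_\lambda$ and relations
\[
(e_i\otimes A)w_\lambda=0,\qquad h_iw_\lambda=s_iw_\lambda,\qquad f_i^{s_i+1}w_\lambda=0 .
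\]
By \cite{CFK}, its endomorphism algebra is $\A_\lambda=\bigotimes_i\A_{s_i}$, where the element
$p_a$ of the $i$th factor sends $w_\lambda$ to $(h_i\otimes a)w_\lambda$, and $W(\lambda)$ is
finitely generated over $\A_\lambda$. As $\omega_i$ is minuscule,
$W(\omega_i)=V(\omega_i)\otimes A$. There is a canonical map of $(\U,\A_\lambda)$--bimodules
\[
\tau_\lambda:W(\lambda)\longrightarrow W(\bs)=\bigotimes_iW(\omega_i)^{\otimes s_i},\qquad
w_\lambda\mapsto w_\bs=\bigotimes_i w_{\omega_i}^{\otimes s_i}.
\]

For a finite-dimensional vector space $E$ let
\[
\T_n(E)=\big((E\otimes A)^{\otimes n}\big)^{S_n}.
\]
This is the finitely generated $\A_n$--module of $S_n$--equivariant regular maps
$X^n\to E^{\otimes n}$. Feigin and Loktev \cite[Section 2]{FL} proved that $\tau_{n\omega_1}$ is an
isomorphism onto $\T_n(V)$. Using also the diagram automorphism, we have
\begin{equation}\label{FL}
W(n\omega_1)\cong\T_n(V),\qquad W(n\omega_{r-1})\cong\T_n(V^*).
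\end{equation}

\subsection{}\label{dual}
If $M$ is a finitely generated module over a finitely generated commutative algebra, let $M^\circ$
be the space of linear forms on $M$ which vanish on some submodule of finite codimension. These
forms separate the points of $M$ by Krull's intersection theorem, and $M\mapsto M^\circ$ is exact
by the Artin--Rees lemma. The space $M^\circ$ does not change when scalars are restricted along a
finite homomorphism.

The letter $R$ always denotes a finite-dimensional quotient algebra of $A$; to \emph{enlarge} $R$
is to shrink its ideal. Since $(A^{\otimes n})^\circ=\varinjlim_R(R^{\otimes n})^*$, an element
$\phi\in\T_n(E)^\circ$ is the same thing as a homogeneous polynomial of degree $n$ on $E\otimes R$
for large $R$. The correspondence is $\phi(v)=\langle\phi,v^{\otimes n}\rangle$.

\subsection{}\label{jets}
For a scheme $Y$ of finite type let $Y_R$ be the scheme of maps $\Spec R\to Y$. It is the product
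of the schemes attached to the local factors of $R$. If $R$ is local and $Y$ is smooth, then
$Y_R\to Y$ is a tower of affine bundles and $\dim Y_R=\dim Y\cdot\dim R$. If $Y=K/K'$ is a
homogeneous space, then $Y_R=K_R/K'_R$, because $K\to Y$ is smooth.

Every finite-dimensional $\U$--module is a rational representation of the connected group $G_R$
for some $R$. Indeed, the ideals of $\g\otimes A$ have the form $\g\otimes I$, so the action
factors through some $\g\otimes R$. This Lie algebra is perfect, so its radical acts nilpotently,
and $G_R$ is a semidirect product of copies of $G$ with a unipotent group.

\section{The main results}\label{s:main}

\subsection{}\label{bundles}
In this subsection and the next, $r=2$ and $A=\C[x,y]$. Let $\widetilde H_n$ be the reduced fibre
product of $\Hilb_n$ and $X^n$ over $\Spec\A_n$. By \cite{H1} it is irreducible, and the quotient map
$\varpi:\widetilde H_n\to\Hilb_n$ by $S_n$ is finite and flat. Thus $\cP=\varpi_*\cO$ is a vector
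bundle of rank $n!$, the Procesi bundle. It is generated by its space of sections
$A^{\otimes n}$. Put
\[
\cW_n=(\cP\otimes V^{\otimes n})^{S_n},\qquad \cW'_n=(\cP\otimes V^{*\otimes n})^{S_n}.
\]
These are bundles of left and of right $\U$--modules, of rank $2^n$. By \eqref{FL} we have
$H^0(\cW_n)=W(n)$, and each fibre of $\cW_n$ is a quotient of a local Weyl module. Over $n$
distinct points the fibre is the tensor product of the evaluation modules $V$ at those points.

\begin{thm}\label{thmPW}
Let $\U=\U(\lsl_2\otimes\C[x,y])$ and $J_n=\U e^n\U$. For every $n\ge0$:
\begin{enumerate}
\item[(i)] there is an isomorphism of $\U$--bimodules
$J_n/J_{n+1}\cong H^0(\Hilb_n,\cW_n\otimes\cW_n')$;
\item[(ii)] the annihilator of $W(0)\oplus\dots\oplus W(n)$ is $J_{n+1}$.
\end{enumerate}
\end{thm}

\subsection{}\label{BGG}
The module $P(m)=\U\otimes_{\U(\g)}V(m)$ is projective in the category of $\U$--modules that are
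locally finite over $\g$. Define the multiplicity bundles
\[
\cM_{n,m}=\Hom_\g(V(m),\cW_n),\qquad\text{so that}\qquad \cW_n=\bigoplus_mV(m)\otimes\cM_{n,m}.
\]
In characters, $t$ and $q$ record the degrees in $x$ and $y$, and $z$ records the weight. Let
$\widetilde H_\mu=\sum_\sigma\widetilde K_{\sigma,\mu}s_\sigma$ be the modified Macdonald
polynomials, and let $a(c)$, $l(c)$ be the arm and the leg of a cell $c$ of $\mu$.

\begin{cor}[BGG reciprocity]
The submodules $J_nP(m)$ have zero intersection, and
\[
J_nP(m)/J_{n+1}P(m)\cong H^0(\Hilb_n,\cW_n\otimes\cM_{n,m}).
\]
Consequently
\[
\ch P(m)=\sum_{k\ge0}\ \sum_{|\mu|=m+2k}
\frac{\widetilde K_{(m+k,k),\mu}(q,t)\ \widetilde H_\mu(z,z^{-1};q,t)}
{\prod_{c\in\mu}(1-t^{1+l(c)}q^{-a(c)})(1-t^{-l(c)}q^{1+a(c)})}.
\]
\end{cor}

In one variable the Hilbert scheme is an affine space, the bundles $\cM_{n,m}$ are trivial, and
the corresponding statement is the reciprocity of \cite{BCM}. In two variables the layers are no
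longer direct sums of global Weyl modules. For instance, the top weight space of
$J_2P(0)/J_3P(0)$ is $\Lambda^2A$, which has rank one over $\A_2$ but needs two generators.

\subsection{}
We return to an arbitrary smooth affine surface. This covers the three rings of polynomials and
Laurent polynomials in two variables considered in \cite{BCGM}.

\begin{thm}\label{thmEmb}
Let $r\ge3$ and $\lambda=a\omega_i+b\omega_j$, where $a,b\ge0$ and either $j=i+1$ or
$(i,j)=(1,r-1)$. Then $\tau_\lambda:W(\lambda)\to W(\bs)$ is injective, and so is every non-zero
homomorphism from a global Weyl module to $W(\bs)$ or to $W(\lambda)$. Moreover
\[
\Hom_{\g\otimes A}(W(\mu),W(\lambda))=0\qquad\text{for }\mu\ne\lambda .
\]
In particular, these statements hold for every dominant weight of $\lsl_3$.
\end{thm}

\subsection{}
For the two end nodes, and hence for all of $\lsl_3$, the image of $\tau_\lambda$ can be
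described completely.

\begin{thm}\label{thmRes}
Let $r\ge3$ and $\lambda=a\omega_1+b\omega_{r-1}$. There is an exact sequence of
$(\U,\A_\lambda)$--bimodules
\[
0\to W(\lambda)\to C^0\to C^1\to\dots\to C^{\min(a,b)}\to0,
\]
where $C^j=W((a-j)\omega_1)\otimes W((b-j)\omega_{r-1})\otimes\Lambda^jA$ and $\g\otimes A$ acts
trivially on the last factor. If $A=\C[x,y]$, then $W(\lambda)$ is free over the subalgebra
$\C[x_1,\dots,x_{a+b}]^{S_a\times S_b}$ of $\A_\lambda$ and, with $z_1,\dots,z_r$ the weights of $V$,
\[
\sum_{a,b\ge0}\ch W(a\omega_1+b\omega_{r-1})\,u^av^b=
\prod_{i,j\ge0}\frac{1-uv\,q^it^j}{\prod_{k=1}^r(1-uz_kq^it^j)(1-vz_k^{-1}q^it^j)} .
\]
\end{thm}

\subsection{}\label{three}
The number of variables in Theorem~\ref{thmPW} cannot be increased.

\begin{prop}
Let $r=2$ and $A=S(L)$ with $3\le\dim L<\infty$. Then the annihilator of
$W(0)\oplus W(1)\oplus W(2)$ is strictly larger than $J_3$.
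\end{prop}

\begin{proof}
The commutative algebra $M=\bigoplus_j\Lambda^j\g\otimes\Lambda^jL$ is generated by
$\g\otimes L$. It becomes a $\U$--module if $\g$ acts naturally, $\g\otimes L$ acts by
multiplication and $\g\otimes S^{\ge2}L$ acts by zero. As $e^3M=0$, the map $u\mapsto u\cdot1$ is a
$GL(L)$--equivariant surjection $\U/J_3\to M$. Hence $\Lambda^3L$ occurs in $\U/J_3$. On the other
hand \eqref{FL} holds for every $A$, so $\U$ acts on $W(m)$ through $(\End V\otimes A)^{\otimes m}$.
By the Pieri rule this space does not contain $\Lambda^3L$ when $m\le2$.
\end{proof}

\subsection{}
We do not prove a reciprocity law for $r>2$, and we do not decide the embedding conjecture for the
remaining weights when $r\ge4$. The preprint \cite{SY} is needed only for adjacent nodes with
$r\ge4$. All statements about $\lsl_2$, $\lsl_3$ and the end nodes are independent of it.

\section{Jets of a quadric}\label{s:jets}

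Let $\kappa$ be a non-degenerate quadratic form on a space $E$ of dimension $N\ge4$, and let
$Q\subset E$ be its zero scheme. The scheme $Q_R$ is cut out in $E_R=E\otimes R$ by the quadratic
polynomials $\kappa_\chi=\chi\circ\kappa$, $\chi\in R^*$.

\subsection{}\label{quadric}
\begin{prop}
As $\chi$ runs through a basis of $R^*$, the $\kappa_\chi$ form a regular sequence, and $Q_R$ is
reduced and irreducible. The complement of $(Q\setminus0)_R$ in $Q_R$ has codimension at least
$N-3$. If $N\ge5$, then $Q_R$ is normal.
\end{prop}

\begin{proof}
All assertions pass to products, so we may assume that $R$ is local, with maximal ideal $\m$ and
dimension $d$. It is then a quotient of $\C[[x,y]]$. The open set $(Q\setminus0)_R$ is smooth and
irreducible of dimension $(N-1)d$. We claim that its complement $Z=Q_R\cap(E\otimes\m)$ satisfies
\begin{equation}\label{estimate}
\dim Z\le(N-1)d-(N-3).
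\end{equation}

Suppose first that $N=4$ and write $\kappa=a_1b_1+a_2b_2$. At a point of $Z$ the ideal
$I=(a_1,a_2)$ of $R$ has some colength $j\ge1$. By Brian\c con's theorem \cite{Br}, the ideals of
colength $j$ in $\C[[x,y]]$ form a variety of dimension $j-1$. Given $I$, the pair $(a_1,a_2)$ lies
in a space of dimension $2(d-j)$. Given this pair, $(b_1,b_2)$ lies in the kernel of a surjection
$R^2\to I$, which has dimension $d+j$. So the part of $Z$ with a given $j$ has dimension at most
\[
(j-1)+2(d-j)+(d+j)=3d-1,
\]
which is \eqref{estimate}. For $N>4$ choose a non-degenerate subspace $E'$ of dimension $4$. Every
component of the cone $Z$ meets $E'\otimes\m$, which has codimension $(N-4)(d-1)$ in $E\otimes\m$.
Hence $\dim Z\le3d-1+(N-4)(d-1)$, which is again \eqref{estimate}.

Since $Q_R$ is defined by $d$ equations, each of its components has dimension at least $(N-1)d$,
and so none lies in $Z$. Thus $Q_R$ is an irreducible complete intersection. It is
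Cohen--Macaulay and smooth off $Z$, so it is reduced, and for $N\ge5$ it is normal by Serre's
criterion.
\end{proof}

\subsection{}\label{koszul}
Regard $K_n^j=\T_{n-2j}(E)\otimes\Lambda^jA$ as a space of maps
$X^{n-2j}\times X^j\to E^{\otimes(n-2j)}$. It is a finitely generated $\A_n$--module through the
morphism sending $(z,z')$ to the cycle $\sum z_i+2\sum z_i'$. Define an $\A_n$--linear map
$\delta:K^j_n\to K_n^{j+1}$ as follows. Set the last two of the points $z_i$ equal, contract the
corresponding tensor factors by the bilinear form of $\kappa$, regard the double point as a new
point $z'$, and antisymmetrize in the points $z'$. Put
\[
\bH_n(E)=\ker\big(\delta:\T_n(E)\to\T_{n-2}(E)\otimes A\big).
\]

\begin{lem}
The sequence $0\to\bH_n(E)\to K_n^0\to K_n^1\to\cdots$ is exact. A polynomial
$\phi\in\T_n(E)^\circ$ annihilates $\bH_n(E)$ if and only if, for large $R$, it belongs to the
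ideal generated by the $\kappa_\chi$.
\end{lem}

\begin{proof}
Up to non-zero scalars in the differentials, $(K_n^\bullet)^\circ$ is the direct limit over $R$ of
the degree $n$ parts of the Koszul complexes $\cO(E_R)\otimes\Lambda^\bullet R^*$ of the
$\kappa_\chi$. By Proposition~\ref{quadric} these are resolutions of $\cO(Q_R)$. Both statements
now follow from \S\ref{dual}.
\end{proof}

\subsection{}\label{generation}
\begin{lem}
Let a connected algebraic group $K$, with Lie algebra $\mathfrak k$, act linearly on $E$ and
preserve $\kappa$. If the orbit $Y=Kv$ is open in $Q$, then
$\bH_n(E)=\A_n\cdot\U(\mathfrak k\otimes A)\,v^{\otimes n}$.
\end{lem}

\begin{proof}
Call the right hand side $M$. The map $\delta$ commutes with $\A_n$ and with
$\mathfrak k\otimes A$, and it kills $v^{\otimes n}$. Hence $M\subset\bH_n(E)$. Suppose that a
polynomial $\phi$ on $E_R$ annihilates $M$. Then all derivatives of $g\mapsto\phi(gv)$ vanish at the
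identity of $K_R$, so $\phi$ vanishes on the open subset $K_Rv=Y_R$ of $Q_R$. As $Q_R$ is integral,
$\phi$ lies in its ideal and therefore annihilates $\bH_n(E)$. Such forms $\phi$ separate the
points of $\T_n(E)/M$, so $\bH_n(E)\subset M$.
\end{proof}

\section{Proof of Theorem~\ref{thmPW} and Corollary~\ref{BGG}}\label{s:PW}

In this section $r=2$ and $A=\C[x,y]$. We take $E=\End V=V\otimes V^*$ and $\kappa=\det$.

\subsection{}\label{image}
The space $\T_n(E)$ is an algebra, and $\U$ acts on $W(n)=\T_n(V)$ through the homomorphism
\[
\rho_n:\U\to\T_n(E),\qquad \rho_n(\xi)=\sum_{i=1}^n1^{\otimes(i-1)}\otimes\xi\otimes1^{\otimes(n-i)},
\quad \xi\in\g\otimes A .
\]
The action of $\T_n(E)$ on $\T_n(V)$ is faithful, as one sees by evaluating at distinct points.
So $\ker\rho_n=\Ann W(n)$. Clearly $\rho_n(e^n)=n!\,e^{\otimes n}$ and $\rho_n(J_{n+1})=0$.

\begin{lem}
We have $\rho_n(J_n)=\bH_n(E)$.
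\end{lem}

\begin{proof}
The group $G\times G$ acts on $E$ by left and right multiplication, and the orbit of $e$ is
$Q\setminus0$. Lemma~\ref{generation} gives $\bH_n(E)=\A_n\,\rho_n(J_n)$. Now $\A_n$ is central in
$\T_n(E)$ and $p_a\,e^{\otimes n}=\rho_n(h\otimes a)\,e^{\otimes n}$, so $\rho_n(J_n)$ is already
stable under $\A_n$.
\end{proof}

\subsection{}\label{annihilator}
We prove part (ii) of the theorem. Grade $\U$ by the total degree in $x,y$. Each component of
$\U/J_{n+1}$ is a finitely generated module over
$\U(\g)/(e^{n+1})\cong\bigoplus_{m\le n}\End V(m)$, and so is finite-dimensional. Let $\eta$ be a
linear form on $\U$ which vanishes on $J_{n+1}$ and in all large degrees. Such forms separate the
points of $\U/J_{n+1}$, so it suffices to show that $\eta$ vanishes on $\bigcap_{m\le n}\ker\rho_m$.

The form $\eta$ is a matrix coefficient of a finite-dimensional module $\U/(J_{n+1}+\U_{>k})$. By
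\S\ref{jets} it comes from a regular function on some $G_R$. As $G_R$ is closed in $E_R$, this
function is the restriction of a polynomial $\phi_0+\dots+\phi_D$ with $\phi_m$ homogeneous of
degree $m$. The restriction of $\phi_m$ is $g\mapsto\langle\phi_m,g^{\otimes m}\rangle$, and therefore
\[
\eta=\sum_{m\le D}\phi_m\circ\rho_m .
\]
Choose $R$ and the polynomial so that $D$ is minimal, and suppose that $D>n$. The ideal $J_D$ is
killed by $\eta$ and by $\rho_m$ for $m<D$. So $\phi_D$ annihilates $\rho_D(J_D)=\bH_D(E)$. By
Lemma~\ref{koszul}, after enlarging $R$ we can write $\phi_D=\sum_i\psi_i\kappa_{\chi_i}$ with
$\psi_i$ of degree $D-2$. But on $G_R$ the function $\kappa_\chi$ is the constant $\chi(1)$. Hence
$\phi_D$ can be replaced by $\sum_i\chi_i(1)\psi_i$, contrary to minimality. Thus $D\le n$, and
(ii) follows.

Since $\rho_m(J_n)=0$ for $m<n$, part (ii) gives $J_n\cap\ker\rho_n=J_{n+1}$. With
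Lemma~\ref{image} we obtain an isomorphism of bimodules
\begin{equation}\label{layer}
J_n/J_{n+1}\cong\bH_n(E).
\end{equation}

\subsection{}
Part (i) is a consequence of \eqref{layer} and the following.

\begin{prop}
The bimodules $\bH_n(E)$ and $H^0(\Hilb_n,\cW_n\otimes\cW_n')$ are isomorphic.
\end{prop}

\begin{proof}
This is clear for $n\le1$, so let $n\ge2$. A section of $\cW_n\otimes\cW'_n$ over the locus of
distinct points is an equivariant map to $E^{\otimes n}$ from the complement of the diagonals in
$X^n$. The diagonals have codimension two, so these sections form the bimodule $\T_n(E)$. The rest
of the smooth variety $\Hilb_n$ is an irreducible divisor. A section $s\in\T_n(E)$ extends to
$\Hilb_n$ exactly when it is regular at the generic point of this divisor, and we may test this after
the faithfully flat base change $\varpi$.

Over the general point of the diagonal $z_1=z_2$, the map $\widetilde H_n\to X^n$ is the blow-up of
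that diagonal. Let $\cO_\Delta$ be the local ring of the exceptional divisor. Its inertia group is
generated by $\sigma=(12)$, and $\epsilon=x_1-x_2$ is a uniformizer with
$\cO_\Delta=\cO_\Delta^\sigma\oplus\epsilon\,\cO_\Delta^\sigma$. The stalk of $\varpi^*\cW_n$ is the
$\cO_\Delta$--span of $(\cO_\Delta\otimes V^{\otimes n})^\sigma$, namely
\[
\big(\cO_\Delta\otimes S^2V\ \oplus\ \epsilon\,\cO_\Delta\otimes\Lambda^2V\big)\otimes V^{\otimes(n-2)},
\]
and similarly for $\cW_n'$. Decompose the first two tensor factors of $s$ along
\[
E\otimes E=(S^2V\otimes S^2V^*)\ \oplus\ (S^2V\otimes\Lambda^2V^*\oplus\Lambda^2V\otimes S^2V^*)\
\oplus\ (\Lambda^2V\otimes\Lambda^2V^*).
\]
Then $s$ extends if and only if its three components are divisible by $1$, $\epsilon$ and
$\epsilon^2$ respectively. The first condition is empty. The second is automatic, because the
coefficients of the second component are odd under $\sigma$. The coefficients of the third are even,
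so they are divisible by $\epsilon^2$ if and only if they vanish on $z_1=z_2$. Finally, the projection
of $E\otimes E$ to $\Lambda^2V\otimes\Lambda^2V^*=\C$ is the bilinear form of the determinant. So
the third condition says that $\delta s=0$.
\end{proof}

\subsection{}
We deduce Corollary~\ref{BGG}. For every $k$ the module $P(m)/P(m)_{>k}$ is finite-dimensional,
and so is killed by some $J_n$. Hence $\bigcap_nJ_nP(m)=0$. The sequence
\[
0\to J_n/J_{n+1}\to\U/J_{n+1}\to\U/J_n\to0
\]
consists of locally finite right $\g$--modules, so it splits over $\g$. Therefore
\[
J_nP(m)/J_{n+1}P(m)\cong(J_n/J_{n+1})\otimes_{\U(\g)}V(m)
\cong H^0\big(\cW_n\otimes(\cW'_n\otimes_{\U(\g)}V(m))\big).
\]
By Schur--Weyl duality and the self-duality of representations of $S_n$, both
$\cW'_n\otimes_{\U(\g)}V(m)$ and $\cM_{n,m}$ are the multiplicity bundle of the Specht module
$(m+k,k)$ in $\cP$ when $n=m+2k$ with $k\ge0$, and both are zero otherwise. This proves the first
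statement.

For the character we use that $H^i(\Hilb_n,\cP\otimes\cP)=0$ for $i>0$. Boixeda Alvarez and Losev
\cite[Section 3]{BL} prove this vanishing for $\cP^*\otimes\cO(1)\otimes\cP$, and
$\cP^*\otimes\cO(1)\cong\cP$ by \cite{H1}. So the character of each layer is an equivariant Euler
characteristic. The fixed point formula of \cite[Section 3]{H2} writes it as a sum over monomial
ideals $I_\mu$, with the stated denominators. The numerators are as stated because the fibre of $\cP$
at $I_\mu$ has Frobenius series $\widetilde H_\mu$ \cite{H1}. \qed

\section{Proof of Theorems~\ref{thmEmb} and~\ref{thmRes}}\label{s:emb}

\subsection{}
All assertions of Theorem~\ref{thmEmb} follow from the injectivity of $\tau_\lambda$, as in
\cite[Section 6]{BCGM}. Indeed, put $n=\sum s_i$ and regard $W(\bs)$ as a space of maps on $X^n$.
At $n$ distinct points $\g\otimes A$ surjects onto $\g^{\oplus n}$. So a vector killed by all
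$e_i\otimes A$ takes values in the highest weight line, and hence lies in $w_\bs A^{\otimes n}$. A
non-zero map $W(\mu)\to W(\bs)$ therefore has $\mu=\lambda$, and it is $\tau_\lambda$ followed by
multiplication by a non-zero element of the domain $A^{\otimes n}$. If $\tau_\lambda$ is injective, so
is this map. The statements about maps to $W(\lambda)$ follow on composing with $\tau_\lambda$.

\subsection{}\label{BW}
Let $I$ be a set of nodes containing the support of $\lambda$. Put
$E=\bigoplus_{i\in I}V(\omega_i)$ and $v=\sum_{i\in I}v_{\omega_i}$. The orbit $Y=Gv$ is stable under
the scaling of each summand, so we can speak of functions of multidegree $\bs$ on $Y_R$.

\begin{lem}
The map $\tau_\lambda$ is injective if and only if, for every $R$, every regular function of
multidegree $\bs$ on $Y_R$ becomes the restriction of a polynomial on $E_R$ after $R$ is enlarged.
\end{lem}

\begin{proof}
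The stabilizer $H$ of $v$ is connected, and its Lie algebra is generated by all $e_i$ and by the $f_j$
with $j\notin I$. So $\operatorname{Lie}(H)\otimes A$ kills $w_\lambda$. A form
$\eta\in W(\lambda)^\circ$ factors through a finite-dimensional $\U$--module. For large $R$ it thus
defines a function $gv\mapsto\eta(gw_\lambda)$ of multidegree $\bs$ on $Y_R=G_R/H_R$, and this
function determines $\eta$.

Conversely, let $\phi$ be such a function, pulled back to $G_R$. Under right translation it
generates a finite-dimensional module and satisfies the defining relations of $w_\lambda$. So
$\eta(uw_\lambda)=(u\phi)(1)$ is well defined. It vanishes on $W(\lambda)\mathfrak a$, where
$\mathfrak a\subset\A_\lambda$ is the annihilator of $\phi$, an ideal of finite codimension. Hence
$W(\lambda)^\circ$ is the direct limit of the spaces of functions of multidegree $\bs$ on $Y_R$.

The image of $W(\bs)^\circ$ in $W(\lambda)^\circ$ consists of the functions
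$gv\mapsto\zeta(gw_\bs)$, $\zeta\in W(\bs)^\circ$. These are exactly the restrictions of polynomials
of multidegree $\bs$. By \S\ref{dual}, $\tau_\lambda$ is injective if and only if this image is all of
$W(\lambda)^\circ$.
\end{proof}

\subsection{}
Take $I=\{1,r-1\}$. Then $E=V\oplus V^*$ carries the quadratic form given by the pairing, with
$N=2r\ge6$, and $Y$ is the open subset of $Q$ on which both components are non-zero. Its complement in
$Q\setminus0$ has codimension $r-1\ge2$. By \S\ref{jets} and Proposition~\ref{quadric}, the
complement of $Y_R$ in the normal variety $Q_R$ has codimension at least two. So every regular function
on $Y_R$ extends to $Q_R$, and hence to $E_R$. By Lemma~\ref{BW}, this proves Theorem~\ref{thmEmb} for
the end nodes, and in particular for $\lsl_3$.

To prove Theorem~\ref{thmRes}, put $n=a+b$ and give $V$, $V^*$ and $\Lambda^jA$ the bidegrees
$(1,0)$, $(0,1)$ and $(j,j)$. By \eqref{FL}, the part of $K_n^j$ of bidegree $(a,b)$ is $C^j$. The
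algebra $\A_\lambda=\A_a\otimes\A_b$ acts on it, each double point being counted once in each factor,
and $\delta$ is a map of bimodules. By Lemma~\ref{generation}, the part of $\bH_n(E)$ of bidegree
$(a,b)$ is $\A_n\U w_\bs$, which is the image of $\tau_\lambda$. Lemma~\ref{koszul} now gives the exact
sequence. The character formula is its Euler characteristic.

Let $A=\C[x,y]$ and $B=\C[x_1,\dots,x_n]^{S_a\times S_b}$. The module $C^j$ is free over the
polynomial ring $\C[x_1,\dots,x_{n-j}]^{S_{a-j}\times S_{b-j}\times S_j}$, being a graded direct summand
of a free module. This ring is finite over $B$ and has dimension $n-j$, so it has projective dimension
$j$ over $B$. Hence $\Tor^B_{j+1}(C^j,\C)=0$ for all $j$, and the exact sequence gives
$\Tor_1^B(W(\lambda),\C)=0$. As $W(\lambda)$ is non-negatively graded, it is free over $B$. This proves
Theorem~\ref{thmRes}.

\subsection{}\label{rectangle}
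It remains to treat adjacent nodes. We reduce this case to the following statement.

\begin{prop}
The map $\tau_{n\omega_k}$ is injective for all $r$, $k$ and $n$.
\end{prop}

Assume the proposition and take $I=\{k-1,k\}$ with $2\le k\le r-1$. Then
$E=\Lambda^k(V\oplus\C)$. Let $Y'\subset E$ be the smooth variety of non-zero decomposable vectors,
which is the orbit attached to $\omega_k$ for $SL_{r+1}$. The orbit $Y$ is the open subset of $Y'$
corresponding to the $k$--planes which neither lie in $V$ nor contain the line $\C$. These two
conditions have codimensions $k$ and $r+1-k$, both at least two. So $Y_R$ and $Y'_R$ have the same
regular functions. By the proposition and Lemma~\ref{BW} for $\lsl_{r+1}$, the homogeneous ones
of degree $a+b$ become polynomials after $R$ is enlarged. Lemma~\ref{BW} for $\lsl_r$ then completes the
proof of Theorem~\ref{thmEmb}. The remaining subsections prove the proposition.

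\subsection{}
Write $V=V_1\oplus V_2$, where $V_1$ is spanned by $v_1,\dots,v_k$ and $V_2$ by the other basis
vectors. Put $\mathfrak l=\lsl(V_1)\oplus\lsl(V_2)$, and let $\mathfrak u=V_2\otimes V_1^*$, an abelian
subalgebra of $\g$. For $\alpha\in V_2\otimes A$ and $\beta\in V_1^*\otimes A$, denote their product in
$\mathfrak u\otimes A$ by $f(\alpha,\beta)$. Let $\cS$ be the commutative algebra obtained from
$S(\mathfrak u\otimes A)$ by freely adjoining symbols $p(a)$, linear in $a\in A$, with $p(1)=n$.

Letting $p(a)$ act by $p_a$ makes $W(n\omega_k)$ an $\cS$--module. By the PBW theorem the map
\[
\theta:\cS\to W(n\omega_k),\qquad s\mapsto s\,w_{n\omega_k},
\]
is surjective. The Lie algebra $\mathfrak l\otimes A$ acts on $\cS$ by derivations which kill the
$p(a)$. It also kills $w_{n\omega_k}$, so $\theta$ commutes with $\mathfrak l\otimes A$.

Let $F=\C^n$, and let $\Lambda$ be the exterior algebra on variables $\psi_{is}$ and $\bar\psi_{js}$,
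where $j\le k<i$ and $1\le s\le n$. Regard each $\psi_i$ as an odd vector in $F$ and each $\bar\psi_j$
as an odd covector. On $\Lambda^kV$, the element $v_i\otimes v_j^*$ acts as contraction with $v_j^*$
followed by multiplication by $v_i$. Write $\bar\psi_{js}$ and $\psi_{is}$ for these two operators in
the $s$th tensor factor. This identifies $W(\omega_k)^{\otimes n}$ with a subalgebra of
$A^{\otimes n}\otimes\Lambda$, the highest weight vector corresponding to $1$. In these terms
$\tau_{n\omega_k}\theta$ is the algebra homomorphism
\[
v_i\otimes v_j^*\otimes a\mapsto\sum_sa(z_s)\psi_{is}\bar\psi_{js},\qquad p(a)\mapsto\sum_sa(z_s).
\]

Let $\Rep_n(A)$ be the scheme of algebra homomorphisms $\varrho:A\to\End F$. The last map is the
composite of
\[
\pi:\cS\to\big(\cO(\Rep_nA)\otimes\Lambda\big)^{GL(F)},\qquad
v_i\otimes v_j^*\otimes a\mapsto\sum_s(\varrho(a)\psi_i)_s\bar\psi_{js},\qquad
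p(a)\mapsto\tr\varrho(a),
\]
with restriction to the diagonal representations. We shall show that this restriction is injective and
that $\ker\pi\subset\ker\theta$. Then $\ker(\tau_{n\omega_k}\theta)=\ker\theta$, which proves
Proposition~\ref{rectangle}.

\subsection{}
\begin{lem}
The scheme $\Rep_n(A)$ is reduced and its diagonalizable points are dense. Hence a
$GL(F)$--equivariant map on $\Rep_n(A)$ is determined by its restriction to the diagonal
representations.
\end{lem}

\begin{proof}
For $A=\C[x,y]$ this is the scheme of pairs of commuting $n\times n$ matrices. It is irreducible
by \cite{MT}, and it is reduced, indeed normal, by \cite[Theorem 1.2]{SY}. In general, given $\varrho$,
choose $x,y\in A$ which separate the points in the support of $\varrho$ and give local coordinates at
each of them. The map $\Rep_n(A)\to\Rep_n(\C[x,y])$ is then \'etale at $\varrho$, because infinitesimal
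deformations of $\varrho$ involve only the completion of $A$ along the support. So near $\varrho$ the
scheme is reduced, and the representations in which $x,y$ have $n$ distinct joint eigenvalues are dense.
These representations are diagonalizable.
\end{proof}

\subsection{}
Next we describe $\ker\pi$. Fix $0\le l\le n+1$ and elements
\[
\alpha_1,\dots,\alpha_l\in V_2\otimes A,\qquad\beta_1,\dots,\beta_l\in V_1^*\otimes A,\qquad
c_{l+1},\dots,c_{n+1}\in A .
\]
For $\sigma\in S_{n+1}$ and $s\le l$, let $\bar\sigma(s)$ be the first term of
$\sigma(s),\sigma^2(s),\dots$ which is at most $l$. Let $c_{\sigma,s}$ be the product of the $c_m$ over
the terms $m$ preceding it. Then $\bar\sigma\in S_l$. Put
\begin{equation}\label{Phi}
\Phi=\sum_{\sigma\in S_{n+1}}\sgn(\sigma)\sgn(\bar\sigma)\prod_{s\le l}
f(c_{\sigma,s}\alpha_s,\beta_{\bar\sigma(s)})\ \prod_\gamma p\Big(\prod_{m\in\gamma}c_m\Big),
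\end{equation}
where $\gamma$ runs over the cycles of $\sigma$ disjoint from $\{1,\dots,l\}$.

\begin{lem}
The ideal $\ker\pi$ is generated by the elements $\Phi$.
\end{lem}

\begin{proof}
We use the fundamental theorems of invariant theory for $GL(F)$; see \cite{P,Ra}. They state that the
multilinear invariants of matrices, vectors and covectors are spanned by complete contractions, and that
the relations are spanned by the contractions antisymmetrized over $n+1$ indices. In characteristic zero
these statements pass to commuting and anticommuting variables by symmetrizing and antisymmetrizing.

Write $A$ as a quotient $T/\mathcal I$ of a finitely generated free associative algebra. A complete
contraction on $\Rep_n(T)$ is a product of traces of words and of words placed between some $\psi_i$ and
some $\bar\psi_j$. In a relation, each of the $n+1$ outputs of the antisymmetrizer is joined by a word
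either to one of its inputs or to a covector, and the remaining inputs are joined to vectors. After
reordering the inputs, the relation is therefore a multiple of the analogue of \eqref{Phi} for $T$. The
factor $\sgn(\bar\sigma)$ comes from reordering the odd variables.

The ideal of $\Rep_n(A)$ in $\Rep_n(T)$ is generated by the entries of $\varrho(b)$, $b\in\mathcal I$.
By complete reducibility, and the first fundamental theorem with one more matrix variable, the invariants
in this ideal are spanned by the contractions which contain such a matrix $\varrho(b)$. These contractions
correspond to zero in $\cS$. So passing from $T$ to $A$ introduces no further relations.
\end{proof}

\subsection{}
It remains to show that $\theta(\Phi)=0$. Suppose first that all $\alpha_s$ lie in $v_{k+1}\otimes A$
and all $\beta_s$ lie in $v_k^*\otimes A$. Then $\Phi$ is a polynomial in the elements $f_k\otimes a$ and
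$p(a)$. On such polynomials $\theta$ factors through the global Weyl module $W(n)$ of the subalgebra
$\lsl_2\otimes A$ attached to the node $k$. By \eqref{FL} this module embeds in $W(1)^{\otimes n}$, and the
image of $\Phi$ there is zero because $\pi(\Phi)=0$. So $\theta(\Phi)=0$ in this case.

In general, fix the $c_m$. Multiplying $\sigma$ on either side by an element of $S_l$ multiplies
$\bar\sigma$ by the same element, and so leaves $\sgn(\sigma)\sgn(\bar\sigma)$ unchanged. Hence $\Phi$ is
symmetric in the $\alpha_s$ and in the $\beta_s$. Thus $\theta(\Phi)$ defines a linear map
\[
S^l(V_2\otimes A)\otimes S^l(V_1^*\otimes A)\longrightarrow W(n\omega_k),
\]
which commutes with $\mathfrak l\otimes A$ because $f$ is $A$--bilinear. By \eqref{FL}, applied to
$\lsl(V_2)$ and $\lsl(V_1)$, its source is generated over $\mathfrak l\otimes A$ by
$S^l(v_{k+1}\otimes A)\otimes S^l(v_k^*\otimes A)$. We have just seen that the map vanishes on this
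subspace, so it is zero. This completes the proof of Proposition~\ref{rectangle} and of
Theorem~\ref{thmEmb}. \qed

\end{document}
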